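# Lifting Good Sections to Cuspidally Abelian Galois Groups: a Short Proof and a Counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Saïdi's 2010 preprint *Good sections of arithmetic fundamental groups* states that, over a slim and regular field, a section is uniformly good exactly when it lifts to the cuspidally abelian Galois group. We show that this is false in the stated generality. We give a short proof, by Kummer theory, of a corrected theorem valid over every field. It contains the original equivalence over $p$-adic fields, and the "if" direction in general. The "only if" direction over number fields is not settled here, but we recover its application to divisors of degree 1.

**Contents**

- §0. Introduction
- §1. Good Sections and Divisors
- §2. Cuspidalisation of Good Sections by Radicals
- §3. Applications over Number Fields
- §4. Good Sections over Slim Fields Which Do Not Lift

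## §0. Introduction

Fix a smooth, proper, geometrically connected curve $X$ of genus at least 2 over a field $k$, with function field $K_X$. Fix also a non-empty set $\Sigma$ of primes not containing $\operatorname{char}k$. The geometrically pro-$\Sigma$ fundamental group of $X$ is an extension
$$1\to\Delta\to\Pi_X\to G_k\to1 .$$

The geometrically pro-$\Sigma$ absolute Galois group $G_X$ of $K_X$ maps onto $\Pi_X$. Abelianising the kernel gives the cuspidally abelian Galois group
$$1\to I\to G_X^{\text{c-ab}}\to\Pi_X\to1 .$$

A continuous section $s:G_k\to\Pi_X$ is *uniformly good* if it kills the Chern classes of line bundles on all its neighbourhoods, over all finite extensions of $k$ (cf. Definition 1.2.1). The field $k$ is *slim* if the open subgroups of $G_k$ have trivial centre. It is *$\Sigma$-regular* if its $\ell$-adic cyclotomic character has infinite image for each $\ell\in\Sigma$.

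The main theorem of [Saïdi] (Theorem A there, and Theorem 2.7 for general $\Sigma$) is the following.

**Statement (S).** *If $k$ is slim and $\Sigma$-regular, then $s$ is uniformly good if and only if it lifts to a section $G_k\to G_X^{\text{c-ab}}$.*

This statement cannot be proved at full strength, because it is false (Theorem B). We first say what is true.

Choose characteristic open subgroups $\Delta=\Delta_1\supseteq\Delta_2\supseteq\cdots$ with trivial intersection. Let $G_X^{(i)}$ be the quotient of $G_X^{\text{c-ab}}$ in which $I$ is replaced by its $\Delta_i$-coinvariants. Then $G_X^{\text{c-ab}}=\varprojlim_i G_X^{(i)}$. In §1 and §2 we prove the following (cf. 2.3).

**Theorem A.** *Let $k$ be any field, and consider the conditions:*

*(i) $s$ is uniformly good;*

*(ii) $s$ lifts to $G_X^{(i)}$ for every $i$;*

*(iii) $s$ lifts to $G_X^{\text{c-ab}}$.*

*Then (iii) $\Rightarrow$ (ii) $\Leftrightarrow$ (i). All three are equivalent if $k$ is a $p$-adic local field, or more generally if*

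*(F) $k'^{\times}/k'^{\times\ell}$ is finite for every finite separable $k'/k$ and every $\ell\in\Sigma$.*

*When (iii) holds, the liftings modulo conjugation by $I$ form a torsor under $H^1(G_k,I)$.*

In §4 we show that slimness and regularity cannot replace (F) (cf. Theorems 4.2.2 and 4.3.1).

**Theorem B.** *Let $\Sigma$ be any non-empty set of primes, for instance the set of all primes. Let $p\in\Sigma$, and let $k_0$ be the field of algebraic numbers in $\mathbb Q_p$. Then $k=k_0(t)$ is slim and $\Sigma$-regular, and some hyperbolic curve over $k$ has a uniformly good section which does not lift to the cuspidally abelian Galois group. The same holds for the global field $k=\mathbb F_7(t)$, if $2\in\Sigma$ and $7\notin\Sigma$.*

The step of [Saïdi] that fails is identified in Remark 2.3.1. Over number fields we neither prove nor disprove (i) $\Rightarrow$ (iii). However, (ii) suffices for the arithmetic application, Theorem C of [Saïdi], as we show in §3.

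The proof of Theorem A rests on one construction. Uniform goodness provides functions $f_x$, permuted by $G_k$, whose divisors are the points $x$ modulo $n$. We adjoin their $n$-th roots and let $G_k$ permute these too. The converse is Hilbert's Theorem 90.

The argument of [Saïdi] uses Mochizuki's description of cuspidally central quotients by Chern classes ([Mochizuki]), the reconstruction of extensions from outer actions on slim groups, a descent argument, and several inductions. None of these is needed here, nor are the torus torsors by which [Borne-Emsalem-Stix] treat the cuspidally central case.

For $p$-adic fields and $\Sigma$ the set of all primes, good sections even come from points, by [Bresciani1] combined with [Saïdi], Proposition 1.6.6. A proof of the whole $p$-adic section conjecture is announced in [OpenAI]. These results lie much deeper, and we do not use them.

Several ingredients come from earlier work.

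- Abelian birational sections are described as Galois actions on radicals in [Esnault-Wittenberg], §3.
- Divisibility of line bundles in the neighbourhoods of a section is studied in [Borne-Emsalem-Stix], §5.
- The idea that a lifting over $k_0(t)$ forces the existence of points is due to [Bresciani] (see also [Pop]). Proposition 4.1.1 is a cuspidally abelian variant.
- The use of transcendental $p$-adic points to produce sections over $k_0$ goes back to [Koenigsmann].
- The sequel [Saïdi2], Theorem 3.4.3, proves a lifting theorem modulo powers of $p$ under a condition on the base field which, to our recollection, is a finiteness condition like (F).

We have not had access to the journal article [Saïdi1], whose hypotheses may differ from those of the preprint. Our comments on (S) concern the preprint only. We claim no priority for the hypothesis (F) or for the statement of Theorem A. What we offer is its proof, and Theorem B.

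## §1. Good Sections and Divisors

In this section we restate uniform goodness in terms of functions and divisors.

### 1.1

Write $\bar k$ for a separable closure of $k$, and $G=G_k$. The letters $m,n$ denote positive integers whose prime factors lie in $\Sigma$. For an abelian group $A$, the cokernel of multiplication by $n$ is written $A/n$.

Let $\tilde X$ be the universal pro-$\Sigma$ étale cover of $X_{\bar k}$. Let $L$ be its function field, and $L^{\rm ab}$ the maximal abelian pro-$\Sigma$ extension of $L$. The fields $L$ and $\bar kK_X$ have the same maximal pro-$\Sigma$ extension, so
$$\Pi_X=\operatorname{Gal}(L/K_X),\qquad G_X^{\text{c-ab}}=\operatorname{Gal}(L^{\rm ab}/K_X),\qquad I=\operatorname{Gal}(L^{\rm ab}/L).$$

Fix a section $s$, and let $G$ act on $\tilde X$ and $L$ through $s$. The *neighbourhood* $X_i\to X$ is the finite étale cover attached to the subgroup $s(G)\Delta_i$. It is geometrically connected, and $\tilde X=\varprojlim\bar X_i$, where $\bar X_i=X_i\times_k\bar k$ carries its usual $G$-action.

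For an open subgroup $H\subseteq G$ with fixed field $k'$, put $X_H=\varprojlim_i X_{i,k'}$. Its function field is $L^H$.

Let $\operatorname{Div}=\varinjlim\operatorname{Div}(\bar X_i)$, the limit being taken under pull-back. We regard closed points of $\bar X_i$ as elements of $\operatorname{Div}$. Since étale pull-back preserves multiplicities,
$$\operatorname{Div}^H=\varinjlim_i\operatorname{Div}(X_{i,k'}),\qquad(\operatorname{Div}/n)^{\Delta_i}=\operatorname{Div}(\bar X_i)/n.\tag{1.1}$$

**Lemma 1.1.1.** *(i) The natural maps $H^2(s(H)\Delta_i,\mu_n)\to H^2(X_{i,k'},\mu_n)$ and $H^2(H,\mu_n)\to H^2(X_H,\mu_n)$ are isomorphisms.*

*(ii) The map $\operatorname{div}:L^\times/n\to\operatorname{Div}/n$ is an isomorphism.*

*Proof.* We have $H^q(\tilde X,\mu_n)=0$ for all $q>0$. For $q=1$ this holds by construction, and for $q>2$ by dimension. For $q=2$, the transition maps between the groups $H^2(\bar X_i,\mu_n)=\mathbb Z/n$ are multiplication by $[\Delta_i:\Delta_j]$. This index is divisible by $n$ for large $j$, because $\Delta$ surjects onto $\mathbb Z_\ell$ for each $\ell\in\Sigma$. The Hochschild–Serre spectral sequence now gives (i).

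By the Kummer sequence, multiplication by $n$ is bijective on $\operatorname{Pic}(\tilde X)$. It is surjective on $\bar k^\times$. So (ii) follows from the exact sequence
$$0\to L^\times/\bar k^\times\to\operatorname{Div}\to\operatorname{Pic}(\tilde X)\to0.\qquad\square$$

### 1.2

Put $M=\varprojlim\mu_n$.

**Definition 1.2.1** (cf. [Saïdi], Definition 1.4.1). The section $s$ is *uniformly good* if, for every $i$ and every finite extension $k'/k$, with $H=G_{k'}$, the composite
$$\varprojlim_n\operatorname{Pic}(X_{i,k'})/n\xrightarrow{\ c_1\ }H^2(X_{i,k'},M)=H^2(s(H)\Delta_i,M)\xrightarrow{\ s^*\ }H^2(H,M)$$
is zero.

Purely inseparable extensions change none of these groups, so it is enough to consider separable $k'$.

**Lemma 1.2.2.** *The section $s$ is uniformly good if and only if, for every open $H\subseteq G$, every $n$, and every $D\in\operatorname{Div}^H$, there is $f\in(L^H)^\times$ with $\operatorname{div}f\equiv D\pmod n$.*

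*Proof.* The groups $H^1(H,\mu_n)=k'^\times/n$ have surjective transition maps, so $H^2(H,M)=\varprojlim H^2(H,\mu_n)$. The vanishing in Definition 1.2.1 can therefore be tested modulo each $n$. By Lemma 1.1.1(i), the map to be tested is
$$\operatorname{Pic}(X_{i,k'})/n\to\operatorname{Pic}(X_H)/n\hookrightarrow H^2(X_H,\mu_n)=H^2(H,\mu_n).\tag{1.2}$$
It vanishes for all $i$ exactly when $\operatorname{Pic}(X_H)/n=0$. By (1.1), $\operatorname{Pic}(X_H)$ is the cokernel of $\operatorname{div}:(L^H)^\times\to\operatorname{Div}^H$. $\square$

The next criterion is needed only in §4.

**Lemma 1.2.3.** *If every $X_i$ has a divisor of degree 1, then $s$ is uniformly good.*

*Proof.* Let $\alpha\in H^2(k',\mu_n)$ be the image of a line bundle $\mathcal L$ under (1.2). The classes $\alpha$ and $c_1(\mathcal L)$ agree on $X_H$, hence on some $X_{j,k'}$. A line bundle is trivial at each closed point $x$ of $X_{j,k'}$, so $\alpha$ dies in the residue field of $x$. By corestriction, $\deg(x)\alpha=0$. These degrees have greatest common divisor 1, so $\alpha=0$. $\square$

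## §2. Cuspidalisation of Good Sections by Radicals

We keep the notation of §1 and prove Theorem A.

### 2.1

Put $F=L^G$. Let $N$ be a field between $L$ and $L^{\rm ab}$ which is Galois over $F$. Write $\operatorname{Lift}(N)$ for the set of continuous sections of
$$\operatorname{Gal}(N/F)\to\operatorname{Gal}(L/F)=G.$$
Equivalently, these are the actions of $G$ on the field $N$, with open stabilisers, that extend the action on $L$.

If non-empty, $\operatorname{Lift}(N)$ is a torsor under the group of continuous cocycles $Z^1(G,\operatorname{Gal}(N/L))$. The liftings of $s$ to $G_X^{\text{c-ab}}$ are the elements of $\operatorname{Lift}(L^{\rm ab})$. This already gives the last assertion of Theorem A.

Let $S$ be a finite $G$-stable set of closed points of some $\bar X_i$. It is a basis of a free $\mathbb Z/n$-submodule of $\operatorname{Div}/n=L^\times/n$. Let $L_{S,n}$ be obtained from $L$ by adjoining the $n$-th roots of the elements of this submodule. This field is Galois over $F$. Kummer theory and Shapiro's lemma give
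$$\operatorname{Gal}(L_{S,n}/L)=\mu_n^S,\qquad H^1(G,\mu_n^S)=\prod_{x\in G\backslash S}k_x^\times/n,\tag{2.1}$$
where $k_x\subset\bar k$ is the fixed field of the stabiliser of $x$.

Every finite subextension of $L^{\rm ab}/L$ is generated by finitely many radicals, and so lies in some $L_{S,n}$. Thus the $L_{S,n}$ form a directed family with union $L^{\rm ab}$.

Let $L_i$ be the union of the $L_{S,n}$ with $S\subset\bar X_i$. By (1.1), the $\Delta_i$-invariant part of $\operatorname{Hom}(I,\mu_n)=\operatorname{Div}/n$ is $\operatorname{Div}(\bar X_i)/n$. Hence
$$G_X^{(i)}=\operatorname{Gal}(L_i/K_X).$$

### 2.2

The two directions of Theorem A come from the following two propositions.

**Proposition 2.2.1 (Permuting Radicals).** *If $s$ is uniformly good, then every $\operatorname{Lift}(L_{S,n})$ is non-empty.*

*Proof.* Choose a point $x$ in each $G$-orbit of $S$. By Lemma 1.2.2 there is $f_x\in L^\times$, fixed by the stabiliser of $x$, with $\operatorname{div}f_x\equiv x\pmod n$. Put $f_{\sigma x}=\sigma f_x$ for $\sigma\in G$. This is well defined. By Kummer theory,
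$$L_{S,n}\cong L[T_x:x\in S]/(T_x^n-f_x:x\in S).$$
Extend the action of $G$ on $L$ by $\sigma T_x=T_{\sigma x}$. This preserves the relations and has open stabilisers. $\square$

**Proposition 2.2.2 (Invariant Radicals).** *Let $G$ act on $L_i$ through an element of $\operatorname{Lift}(L_i)$. Let $H\subseteq G$ be open and $D\in\operatorname{Div}(\bar X_i)^H$. For every $n$ there is an $H$-invariant $u\in L_i^\times$ with $u^n\in L$ and $\operatorname{div}(u^n)\equiv D\pmod n$.*

*Proof.* By Lemma 1.1.1(ii), choose $g\in L^\times$ with $\operatorname{div}g\equiv D\pmod n$. Let $w\in L_i$ be an $n$-th root of $g$.

For $\sigma\in H$, the same lemma shows that $\sigma g/g$ is an $n$-th power in $L$. Since $\mu_n\subset L$, it follows that $\sigma w/w\in L^\times$. Thus $\sigma\mapsto\sigma w/w$ is a continuous cocycle of $H=\operatorname{Gal}(L/L^H)$ in $L^\times$. By Hilbert's Theorem 90 it equals $\sigma h/h$ for some $h\in L^\times$. Take $u=w/h$. $\square$

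### 2.3

*Proof of Theorem A.* The implication (iii) $\Rightarrow$ (ii) is clear. For (ii) $\Rightarrow$ (i), the function $f=u^n$ of Proposition 2.2.2 satisfies the criterion of Lemma 1.2.2.

Assume (i) and (F). Each set $\operatorname{Lift}(L_{S,n})$ is non-empty by Proposition 2.2.1. It is finite, because $H^1(G,\mu_n^S)$ is finite by (2.1) and there are finitely many coboundaries. A directed inverse limit of non-empty finite sets is non-empty, so
$$\operatorname{Lift}(L^{\rm ab})=\varprojlim\operatorname{Lift}(L_{S,n})\neq\varnothing .$$
This is (iii).

It remains to prove (i) $\Rightarrow$ (ii) without (F). Let $S\subset\bar X_i$ be a single orbit, and let $n\mid m$. The map $Z^1(G,\mu_m^S)\to Z^1(G,\mu_n^S)$ is surjective, since it is so on coboundaries and, by (2.1), on cohomology. Hence the map of non-empty torsors $\operatorname{Lift}(L_{S,m})\to\operatorname{Lift}(L_{S,n})$ is surjective.

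Choosing successive liftings along a cofinal sequence of integers gives an element of $\operatorname{Lift}(L_S)$, where $L_S=\bigcup_nL_{S,n}$. By (2.1), $\operatorname{Gal}(L_i/F)$ is the fibre product over $G$ of the groups $\operatorname{Gal}(L_S/F)$, as $S$ runs through the orbits. The sections for the various orbits therefore combine to an element of $\operatorname{Lift}(L_i)$. $\square$

**Remark 2.3.1.** The last argument does not allow $i$ to vary. Let $S'\subset\bar X_{i+1}$ be the preimage of $S\subset\bar X_i$. Under (2.1), the map
$$H^1(G,\mu_n^{S'})\to H^1(G,\mu_n^S)$$
is given by the norms from $k_{x'}$ to $k_x$.

The proof of Theorem 2.6(ii) in [Saïdi] asserts that the corresponding map with coefficients in $M$, written $H^1(G_k,M_1)\to H^1(G_k,M_2)$ there, is surjective. This is correct when all the points are rational, but norms are not surjective in general. For example, the norm of a cyclic extension of $p$-adic fields of degree $\ell$ has cokernel of order $\ell$. Under (F), compactness avoids the problem. In general it cannot be avoided, by §4.

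## §3. Applications over Number Fields

Number fields do not satisfy (F). Nevertheless §2 gives the following. Part (ii) is Theorem C of [Saïdi].

**Theorem 3.1.** *Let $k$ be a number field, $\Sigma$ the set of all primes, and $s$ a uniformly good section.*

*(i) The restriction of $s$ to any decomposition subgroup of $G_k$ lifts to $G_X^{\text{c-ab}}$.*

*(ii) If the Jacobian of $X$ has finite Tate–Shafarevich group, then $X$ has a divisor of degree 1.*

*Proof.* (i) By Proposition 2.2.1, the action of a decomposition subgroup on $L$ extends to each $L_{S,n}$. It does so in only finitely many ways, because local fields of characteristic 0 satisfy (F). Pass to the limit as in 2.3.

(ii) The quotient of $G_X$ by the closed commutator subgroup of its geometric part is a quotient of $G_X^{(1)}$. By Theorem A, its projection to $G_k$ has a section. Under the stated finiteness hypothesis, such a section exists if and only if $X$ has a divisor of degree 1 ([Esnault-Wittenberg], Theorem 2.1). $\square$

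**Question 3.2.** In the situation of Theorem 3.1, does $s$ itself lift to $G_X^{\text{c-ab}}$?

The section conjecture predicts that it does, since sections coming from points lift. By Theorem 4.3.1, no argument valid for all global fields can prove this.

## §4. Good Sections over Slim Fields Which Do Not Lift

In this section $X$, $s$ and the neighbourhoods $X_i$ are defined over a field $k_0$, and $k=k_0(t)$.

The geometric fundamental group of a proper curve is invariant under extension of the base field. Hence $\Pi_{X_k}=\Pi_X\times_{G_{k_0}}G_k$, and $s$ induces a section $s_k$ with neighbourhoods $X_{i,k}$. The symbols $L$, $L^{\rm ab}$ and $\operatorname{Div}$ now refer to the pair $(X_k,s_k)$.

### 4.1

A lifting of $s_k$ produces points on the tower of the $X_i$.

**Proposition 4.1.1.** *Let $\ell\in\Sigma$. If $s_k$ lifts to $G_{X_k}^{\text{c-ab}}$, then there are closed points $z_i\in X_i$, of degree prime to $\ell$ over $k_0$, such that $z_{i+1}$ maps to $z_i$ for all $i$.*

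*Proof.* Let $G_k$ act on $L^{\rm ab}$ through a lifting. Put $K_i=k_0(X_i)$. Choosing a separating element makes $K_1$ a finite separable extension of $k$. Embed $\bigcup_iK_i$ in $\bar k$ over $k$, and put $H_i=\operatorname{Gal}(\bar k/K_i)$.

The inclusion $K_i\subset\bar k$ is a point $d_i\in X_i(\bar k)$ fixed by $H_i$. The points of $X_{i+1}(\bar k)$ above it are the $K_i$-embeddings of $K_{i+1}$ in $\bar k$. So in $\operatorname{Div}$ we have
$$d_i=\sum_{\sigma\in H_i/H_{i+1}}\sigma d_{i+1}.\tag{4.1}$$

*Step 1: norm-compatible functions.* By Proposition 2.2.2, choose an $H_i$-invariant $u_i\in(L^{\rm ab})^\times$ such that $f_i=u_i^\ell$ lies in $L^{H_i}$ and $\operatorname{div}f_i\equiv d_i\pmod\ell$.

Write $\mathrm N a=\prod_{\sigma\in H_i/H_{i+1}}\sigma a$ for an $H_{i+1}$-invariant element $a$. The element $v_i=\mathrm Nu_{i+1}/u_i$ is $H_i$-invariant. By (4.1), its $\ell$-th power $\mathrm Nf_{i+1}/f_i$ has divisor divisible by $\ell$, and so is an $\ell$-th power in $L$ by Lemma 1.1.1(ii). As $\mu_\ell\subset L$, we get $v_i\in L$. Thus
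$$\mathrm Nf_{i+1}=f_i\,v_i^\ell,\qquad v_i\in(L^{H_i})^\times.\tag{4.2}$$

*Step 2: compatible divisors.* We have
$$L^{H_i}=\bigcup_jK_i(X_j)=\bigcup_jk_0(X_i\times X_j),$$
where the first factor supplies the constants $K_i$. For a non-zero rational function $f$ on the surface $X_i\times X_j$, put
$$\partial f=\sum_z\operatorname{ord}_{z\times X_j}(f)\,z\ \in\operatorname{Div}(X_i),$$
the sum being over the closed points of $X_i$. Each $z\times X_j$ is a prime divisor, since $X_j$ is geometrically integral. The result does not depend on $j$, since the transition maps are étale.

On functions on $X_{i+1}\times X_j$, the operator $\mathrm N$ is the norm along $\pi\times\mathrm{id}$, where $\pi:X_{i+1}\to X_i$ is the covering map. The divisor of a norm is the push-forward of the divisor, so $\partial\mathrm Nf=\pi_*\partial f$. By (4.2), the divisors $Z_i=\partial f_i$ satisfy
$$\pi_*Z_{i+1}\equiv Z_i\pmod\ell.\tag{4.3}$$

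*Step 3: the degree of $Z_1$.* Choose $j$ such that $f_1$ is a function on $X\times X_j$. Let $\Gamma\subset X\times X_j$ be the transposed graph of $X_j\to X$. On the generic fibre of the first projection, $\Gamma$ cuts out the pull-back of $d_1$. Hence, on the surface,
$$\operatorname{div}f_1\equiv\Gamma+Z_1\times X_j\pmod\ell .$$
Now take degrees on the generic fibre of the second projection. A principal divisor has degree 0, and $\Gamma$ is a section of this projection. Therefore
$$\deg Z_1\equiv-1\pmod\ell .$$

*Step 4: the points.* By Step 3, some point $z_1$ has both its degree and its coefficient in $Z_1$ prime to $\ell$.

Suppose $z_i$ has degree and coefficient in $Z_i$ prime to $\ell$. By (4.3), some $z_{i+1}$ above $z_i$ has both its residue degree over $z_i$ and its coefficient in $Z_{i+1}$ prime to $\ell$. Induction finishes the proof. $\square$

### 4.2

We first check slimness, and then give the example in characteristic 0.

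**Lemma 4.2.1.** *If $k_0$ is perfect of characteristic different from 2, then $k=k_0(t)$ is slim.*

*Proof.* Let $k'/k$ be finite separable, and let $\sigma$ be central in $G_{k'}$. Let $E$ be the compositum of $\bar k_0$ with a finite Galois extension of $k'$. It is stable under $\sigma$, and is the function field of a smooth proper curve $C$ over $\bar k_0$.

As $\sigma$ centralises $G_E$, it acts trivially on $\operatorname{Hom}(G_E,\pm1)=E^\times/2$. Any two closed points of $C$ are distinguished by the parities of the orders of some function. So $\sigma$ fixes every closed point.

For $c\in\bar k_0$, the element $\sigma$ carries the zeros of $t-c$ to those of $t-\sigma c$. Hence $\sigma c=c$. Thus $\sigma$ induces a $\bar k_0$-automorphism of $C$ fixing all points, which is the identity. The fields $E$ exhaust $\bar k$, so $\sigma=1$. $\square$

Now let $p\in\Sigma$, and let $k_0$ be the algebraic closure of $\mathbb Q$ in $\mathbb Q_p$. Take any smooth, proper, geometrically connected curve $X/k_0$ of genus at least 2 with a rational point.

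The set $X(\mathbb Q_p)$ is uncountable, so it contains a point $y$ which is not algebraic over $k_0$. By Krasner's lemma $G_{\mathbb Q_p}=G_{k_0}$, so $\Pi_{X_{\mathbb Q_p}}=\Pi_X$. Let $s$ be the section of $\Pi_X$ defined by $y$. By construction, each $X_i$ has a point $y_i\in X_i(\mathbb Q_p)$ above $y$.

**Theorem 4.2.2.** *The field $k=k_0(t)$ is slim and $\Sigma$-regular. The section $s_k$ is uniformly good, and does not lift to $G_{X_k}^{\text{c-ab}}$.*

*Proof.* Slimness is Lemma 4.2.1. The cyclotomic characters of $k$ have the same images as those of $\mathbb Q_p$, and these are infinite.

Choose a function in $k_0(X_i)$ which is étale at $y_i$. By the $p$-adic inverse function theorem, it takes a rational value at some point of $X_i(\mathbb Q_p)$. That point is algebraic, so it lies in $X_i(k_0)$. By Lemma 1.2.3, $s_k$ is uniformly good.

Suppose that $s_k$ lifts. Take points $z_i$ as in Proposition 4.1.1 with $\ell=p$, and let $\kappa=\kappa_1\subseteq\kappa_2\subseteq\cdots$ be their residue fields. Embed $\kappa$, over $k_0$, in a finite extension $\Omega$ of $\mathbb Q_p$. Let $\iota:X_\kappa\hookrightarrow J$ be the embedding in the Jacobian which sends the $\kappa$-point $z_1$ to 0.

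Fix $r\ge1$, and let $W\to X_\kappa$ be the $J[p^r]$-torsor obtained by pulling back $p^r:J\to J$. Since $p\in\Sigma$, this torsor becomes geometrically trivial on $X_{i,\kappa}$ for large $i$. As $X_{i,\kappa}$ is geometrically connected, the pull-back of $W$ to it comes from a class $w\in H^1(\kappa,J[p^r])$.

Evaluating at $z_i$ shows that $w$ dies in $\kappa_i$, because $\iota(z_1)=0$. Since $[\kappa_i:\kappa]$ is prime to $p$, we get $w=0$. Evaluating at $y_i$ now shows that $\iota(y)\in p^rJ(\Omega)$.

This holds for every $r$. The group $J(\Omega)$ has a subgroup of finite index isomorphic to $\mathbb Z_p^d$ for some $d$ ([Mattuck]). So $\iota(y)$ is a torsion point, and is therefore algebraic over $k_0$. This contradicts the choice of $y$. $\square$

### 4.3

The example over a global field uses two further published results.

(a) *The Golod–Shafarevich criterion* ([Schoof]). Let a curve over $\mathbb F_q$ have Jacobian $J$ and a rational point $\infty$. If the 2-rank of $J(\mathbb F_q)$ is at least $2+2\sqrt2$, then the maximal unramified pro-2 extension of its function field in which $\infty$ splits completely is infinite.

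(b) An infinite profinite group has uncountably many conjugacy classes ([Jaikin-Zapirain-Nikolov]).

**Theorem 4.3.1.** *Let $X/\mathbb F_7$ be the smooth proper curve $y^2=x^7-x$. Assume $2\in\Sigma$ and $7\notin\Sigma$. Then $k=\mathbb F_7(t)$ is slim and $\Sigma$-regular, and $X_k$ has a uniformly good section which does not lift to $G_{X_k}^{\text{c-ab}}$.*

*Proof.* The field is slim by Lemma 4.2.1. It is $\Sigma$-regular because 7 has infinite order in $\mathbb Z_\ell^\times$ for $\ell\ne7$.

The curve has genus 3 and all its Weierstrass points are rational, so $J(\mathbb F_7)$ has 2-rank 6. By (a), $\Pi_X$ has an infinite pro-2 quotient $P$ in which the point at infinity splits completely. This splitting prevents any extension of constants, so $\Delta$ maps onto $P$.

Let $\mathrm{Fr}\in G_{\mathbb F_7}$ be the Frobenius, and $\mathrm{Fr}_2$ its pro-2 component. If $z\in X$ is a closed point of odd degree, a decomposition group of $z$ in $\Pi_X$ contains exactly one element above $\mathrm{Fr}_2$. The image $\gamma_z\in P$ of this element is determined by $z$ up to conjugacy.

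There are countably many such $z$. By (b), some $\gamma\in P$ is conjugate to no $\gamma_z$. Choose $\varphi\in\Pi_X$ above both $\mathrm{Fr}$ and $\gamma$, and define $s$ by $s(\mathrm{Fr})=\varphi$. Since $P$ is pro-2, the element $s(\mathrm{Fr}_2)$ also maps to $\gamma$.

A smooth, proper, geometrically connected curve over a finite field has a divisor of degree 1 (F. K. Schmidt). So $s_k$ is uniformly good, by Lemma 1.2.3.

If $s_k$ lifted, Proposition 4.1.1 would give compatible points $z_i$ of odd degree. They would define a point of $\varprojlim X_{i,\bar{\mathbb F}_7}$ above $z_1$ fixed by $s(\mathrm{Fr}_2)$. Then $\gamma$ would be conjugate to $\gamma_{z_1}$, a contradiction. $\square$
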